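\documentclass[a4paper]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\newtheorem{fact}[thm]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{Q}{Question}

\newcommand\s{\subseteq}
\newcommand\sq{\sqsubseteq}
\newcommand\br{\blacktriangleright}
\newcommand\bx{\boxtimes^{\flat}}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\nacc}{nacc}
\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\p}{P}
\DeclareMathOperator{\St}{St}

\title{Souslin trees from the proxy principle without diamond}
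\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E05; Secondary 03E04, 03E35, 03E65}
\keywords{Souslin tree, proxy principle, club principle, square principle, coherent tree, revised GCH.}

\begin{document}
\begin{abstract}
Let $\kappa\ge\aleph_2$ be a regular cardinal such that $\kappa^{\aleph_0}=\kappa$ or $\kappa>\beth_\omega$.
We prove that the Brodsky--Rinot principle $\boxtimes(\kappa)$, and indeed a much weaker instance of the proxy principle,
yields a uniformly coherent $\kappa$-Souslin tree, with no appeal to $\diamondsuit(\kappa)$ or to $\kappa^{<\kappa}=\kappa$.
In particular, for such $\kappa$ and for $E$ consisting of ordinals of countable cofinality,
Ostaszewski's $\clubsuit(E)$ can replace $\diamondsuit(E)$ in Jensen's theorem that $\square(E)+\diamondsuit(E)$ gives a $\kappa$-Souslin tree.

It also follows that $\boxtimes^-(\kappa)+\diamondsuit(\kappa)$ gives a uniformly coherent $\kappa$-Souslin tree
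at every regular $\kappa\ge\aleph_2$, inaccessible cardinals included.
\end{abstract}
\maketitle

\section{Introduction}
Souslin's question of 1920 on the order structure of the real line \cite{Sou20} became, in the work of Kurepa \cite{Kur35}, a question about trees.
For a regular uncountable cardinal $\kappa$, a \emph{$\kappa$-Souslin tree} is a tree of size $\kappa$ in which all chains and all antichains have size less than $\kappa$.

Since Jensen \cite{Jen72}, such trees have usually been built from two ingredients.
A coherence principle carries the construction through limit levels, and a prediction principle seals antichains.
The second ingredient is the expensive one.
A branch under construction may arrive at any node of a given level, and for each of these nodes the prediction must say how to continue into the antichain.
One therefore predicts whole initial segments of antichains, and this requires $\kappa^{<\kappa}=\kappa$.

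\begin{example}
Constructions whose hypotheses imply $\kappa^{<\kappa}=\kappa$:\footnote{The combinatorial principles are defined in the appendix, and the terminology for trees in Section~\ref{sec:construction}.}
\begin{itemize}
\item (Jensen, \cite{Jen72}) If $\square(E)$ and $\diamondsuit(E)$ hold for a stationary $E\s\kappa$, then there is a $\kappa$-Souslin tree;
\item (Brodsky--Rinot, \cite[Propositions 2.3 and 2.5]{BR17}) $\boxtimes^-(\kappa)+\diamondsuit(\kappa)$ gives a $\kappa$-Souslin tree,
and $\boxtimes(\kappa)+\diamondsuit(\kappa)$ gives a coherent one;
\item (Rinot, \cite{Rin17}) For $\kappa=\lambda^+$ with $\lambda$ uncountable, $\mathsf{GCH}+\square(\kappa)$ gives a $\kappa$-Souslin tree;
\item (Brodsky--Rinot, \cite{BR21}) In constructions from the proxy principle, $\diamondsuit(\kappa)$ can be relaxed to $\kappa^{<\kappa}=\kappa$.
The uniformly coherent tree of \cite[Theorem~6.35]{BR21} is obtained by guessing $\kappa$ many cofinal sets simultaneously.
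\end{itemize}
\end{example}

\begin{example}
Constructions that avoid $\kappa^{<\kappa}=\kappa$. They apply to $\kappa=\lambda^{++}$, and move the arithmetic hypothesis one cardinal down:
\begin{itemize}
\item (Shelah--Stanley, \cite{SS82}) If $2^\lambda=\lambda^+$ and there is a $(\lambda^+,1)$-morass, then there is a $\kappa$-Souslin tree;
\item (Lambie-Hanson--Rinot, \cite{LHR19}) If $\diamondsuit(\lambda^+)$ and Baumgartner's square $\square^B_{\lambda^+}$ hold, then there is a $\kappa$-Souslin tree.
\end{itemize}
\end{example}

Ostaszewski's principle $\clubsuit$ predicts only a thin subset of a given set.
Juh\'asz asked whether, at $\aleph_1$, this is enough to produce a Souslin tree (see \cite{Rin11}).
The purpose of this paper is to show that \emph{above} $\aleph_1$, thin prediction along a coherent sequence is enough.
A mild side condition is needed, but it holds outright above $\beth_\omega$.

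\subsection{The principle}
For a set of ordinals $C$, write $\acc(C):=\{\alpha\in C\mid \sup(C\cap\alpha)=\alpha>0\}$ and $\nacc(C):=C\setminus\acc(C)$.
A \emph{coherent $C$-sequence} over $\kappa$ is a sequence $\langle C_\alpha\mid\alpha\in\acc(\kappa)\rangle$
such that each $C_\alpha$ is a club in $\alpha$, and $C_{\bar\alpha}=C_\alpha\cap\bar\alpha$ whenever $\bar\alpha\in\acc(C_\alpha)$.
A \emph{step} of $C_\alpha$ is a pair $(\gamma^-,\gamma)$ of consecutive elements of $C_\alpha$, with $\gamma^-<\gamma$. We call $\gamma$ the \emph{top} of the step.

\begin{definition}
$\bx(\kappa)$ is the statement that there is a coherent $C$-sequence over $\kappa$ with the following property.
For every cofinal $A\s\kappa$, there is $\alpha\in\acc(\kappa)$ such that infinitely many steps of $C_\alpha$ belong to $A\times A$.
\end{definition}

This is a consequence of the instance $\p^-(\kappa,2,{\sq},1,\{\kappa\},2,2)$ of the proxy principle of \cite{BR17}, and hence of $\boxtimes(\kappa)$.
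The side condition is a form of the stick principle.

\begin{definition}
$\St(\kappa,\theta)$ is the statement that there is a family $\mathcal X$ of at most $\kappa$ many countably infinite sets
such that every subset of $\kappa$ of size $\theta$ includes a member of $\mathcal X$.
\end{definition}

\begin{mainthm}
Suppose that $\theta<\kappa$ are regular uncountable cardinals, and that $\bx(\kappa)$ and $\St(\kappa,\theta)$ hold.
Then there is a sequence $\langle T^\xi\mid\xi<\kappa\rangle$ of uniformly coherent $\kappa$-trees, fewer than $\theta$ of which fail to be $\kappa$-Souslin.
\end{mainthm}

The proof does not say which of the trees are Souslin.
We build all of them at once, in such a way that each step of the $C$-sequence alters at most one tree.
A prediction then has to serve just one node in each of countably many trees, so it is a countable object.

\subsection{Sample corollaries}
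The first corollary removes the diamond from \cite[Proposition~2.5]{BR17}, and weakens it to $\clubsuit$ in Jensen's theorem.

\begin{cor}\label{cor1}
Suppose that $\kappa\ge\aleph_2$ is regular, and that $\kappa^{\aleph_0}=\kappa$ or $\kappa>\beth_\omega$.
Then each of the following implies that there is a uniformly coherent $\kappa$-Souslin tree:
\begin{enumerate}
\item $\boxtimes(\kappa)$;
\item $\p^-(\kappa,2,{\sq},1,\{\kappa\},2,2)$;
\item $\square(E)+\clubsuit(E)$ for some stationary $E\s E^\kappa_\omega$.
\end{enumerate}
If $\kappa<\aleph_\omega$, then the arithmetic hypothesis may be replaced by $\clubsuit(\omega_1)$.
\end{cor}
\begin{proof}
By Lemmas \ref{lem:st} and~\ref{lem:instances} and the Main Theorem.
\end{proof}

In \cite{BR17,BR21}, classes of Souslin trees are graded by the parameters of the proxy principle used to build them.
The coherent trees are at the top, and are built by guessing $\kappa$ many sets at once.
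The second corollary shows that guessing a single set suffices, whether $\kappa$ is a successor or an inaccessible.

\begin{cor}\label{cor2}
Suppose that $\kappa\ge\aleph_2$ is regular and that $\boxtimes^-(\kappa)+\diamondsuit(\kappa)$ holds.
Then there is a uniformly coherent $\kappa$-Souslin tree.
The same is true in every $\sigma$-closed forcing extension in which $\kappa$ remains regular.
\end{cor}
\begin{proof}
By $\diamondsuit(\kappa)$, we have $\kappa^{\aleph_0}=\kappa$.
A $\sigma$-closed forcing preserves $\omega_1$ and adds no countable sequences of ordinals,
so $\kappa\ge\aleph_2$ and $\kappa^{\aleph_0}=\kappa$ remain true in the extension.
Now apply Theorem~\ref{thm:indestructible}, Lemma~\ref{lem:st}(1) and the Main Theorem.
\end{proof}

\begin{example}
The hypotheses of the Main Theorem do not imply $\kappa^{<\kappa}=\kappa$.
In $L$, $\boxtimes^-(\aleph_2)+\diamondsuit(\aleph_2)$ holds \cite[Corollary~1.10]{BR17}.
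Add $\aleph_3$ many Cohen subsets of $\omega_1$.
By Theorem~\ref{thm:indestructible}, the extension satisfies $\bx(\aleph_2)$, together with $2^{\aleph_0}=\aleph_1$ and $2^{\aleph_1}=\aleph_3$.
\end{example}

Two limitations should be stated.
Below $\beth_\omega$, we have not been able to remove the side condition.
Also, we do not derive $\bx(\kappa)$ from $\square(\kappa)$.
So we fall short of deciding whether a weakly compact cardinal is needed for the theorem of Laver and Shelah \cite{LS81}
that $\mathsf{CH}$ is consistent with the nonexistence of $\aleph_2$-Souslin trees (see \cite{LHR19} for this problem).

\subsection{Organization of this paper}
In Section~\ref{sec:construction}, we prove the Main Theorem and compare the proof with earlier constructions.
Section~\ref{sec:st} deals with the side condition, and Section~\ref{sec:instances} derives $\bx(\kappa)$ from familiar hypotheses.
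Section~\ref{sec:appendix} is an appendix that lists the combinatorial principles we use, along with the one theorem of pcf theory that we quote.

\section{Constructing Souslin trees without diamond}\label{sec:construction}
Throughout this section, $\theta<\kappa$ are regular uncountable cardinals. In particular, $\kappa\ge\aleph_2$.
We write $E^\kappa_\chi:=\{\delta<\kappa\mid\cf(\delta)=\chi\}$.
For functions $s,t$ with the same domain, $s=^*t$ means that they differ at only finitely many points.

Our trees are subsets of ${}^{<\kappa}2$ that are closed under initial segments, ordered by inclusion.
Such a tree $T$ is a \emph{$\kappa$-tree} if each level $T\cap{}^\alpha2$, for $\alpha<\kappa$, is nonempty and has size less than $\kappa$.
It is \emph{uniformly coherent} if any two nodes $s,t$ of the same level satisfy $s=^*t$,
and $s\cup(t\restriction(\dom(t)\setminus\dom(s)))\in T$ for all $s,t\in T$.

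For $t\in{}^{<\kappa}2$ and a finite $x\s\kappa$, let $t+x$ be the function obtained from $t$ by flipping its values on $x\cap\dom(t)$.
Note that $(t+x)\restriction\alpha=(t\restriction\alpha)+x$.

\begin{definition}
A \emph{coherent array} is a sequence $\langle e_\alpha\mid\alpha<\kappa\rangle$ of functions $e_\alpha:\kappa\times\alpha\rightarrow2$
such that $e_\beta\restriction(\kappa\times\alpha)=^*e_\alpha$ for all $\alpha<\beta<\kappa$.

For $\xi<\kappa$, the \emph{$\xi^{\text{th}}$ row} of $e_\alpha$ is the function $e^\xi_\alpha:\alpha\rightarrow2$ given by $e^\xi_\alpha(\varepsilon):=e_\alpha(\xi,\varepsilon)$,
and the \emph{$\xi^{\text{th}}$ tree} of the array is
$$T^\xi:=\{e^\xi_\alpha+x\mid\alpha<\kappa,\ x\in[\kappa]^{<\omega}\}.$$
\end{definition}

Each $T^\xi$ is a uniformly coherent $\kappa$-tree, and for each finite $x$, the map $t\mapsto t+x$ is an automorphism of $T^\xi$.
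If $b:\kappa\rightarrow2$ determines a cofinal branch of $T^\xi$,
then $\{(b\restriction(\varepsilon+1))+\{\varepsilon\}\mid\varepsilon<\kappa\}$ is an antichain.
So if $T^\xi$ is not $\kappa$-Souslin, then it has a maximal antichain of size $\kappa$.
The trees of the array are tied to one another by the following consequence of the definition:
\begin{equation}\label{eq:ascent}
\text{for all }\alpha\le\beta<\kappa,\text{ we have }e^\xi_\alpha\s e^\xi_\beta\text{ for all but finitely many }\xi<\kappa.
\end{equation}

We begin with a lemma that holds for every coherent array.
A subtree of $T^\xi$ of full height contains a finite modification of $e^\xi_\alpha$ for each $\alpha$, but the modification depends on $\alpha$.
The lemma says that when many subtrees are considered together, this dependence can be removed at the cost of finitely many exceptions on each level.

\begin{lemma}\label{lem:root}
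Suppose that $\langle e_\alpha\mid\alpha<\kappa\rangle$ is a coherent array and that $I\in[\kappa]^\theta$.
For each $\xi\in I$, let $U^\xi$ be a subset of $T^\xi$ that is closed under initial segments and meets every level.

Then there are $J\in[I]^\theta$ and finite sets $\langle x_\xi\mid\xi\in J\rangle$ such that, for every $\alpha<\kappa$,
$$e^\xi_\alpha+x_\xi\in U^\xi\text{ for all but finitely many }\xi\in J.$$
\end{lemma}
\begin{proof}
By a \emph{pair} we mean an element of $I\times[\kappa]^{<\omega}$.
A pair $(\xi,x)$ is \emph{alive at $\alpha$} if $e^\xi_\alpha+x\in U^\xi$, and \emph{dead at $\alpha$} otherwise.
A \emph{selection} is a set of pairs with distinct first coordinates.
A selection is \emph{stable} if, for every $\alpha<\kappa$, only finitely many of its members are dead at $\alpha$.
We must find a stable selection of size $\theta$.

By \eqref{eq:ascent}, and since each $U^\xi$ is closed under initial segments, we have:
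\begin{equation}\label{eq:down}
\parbox{0.8\textwidth}{if all members of a selection are alive at $\delta$, then for each $\alpha\le\delta$, only finitely many of them are dead at $\alpha$.}
\end{equation}

\begin{claim}\label{c:count}
Suppose that $\mathcal P$ is a set of pairs with $|\mathcal P|^+<\kappa$.
Then there is $\delta(\mathcal P)<\kappa$ such that, whenever $\delta(\mathcal P)\le\delta<\beta<\kappa$,
there are only finitely many $\xi$ for which some $(\xi,x)\in\mathcal P$ is alive at $\delta$ and dead at $\beta$.
\end{claim}
\begin{proof}
Suppose not. Put $\mu:=\max\{|\mathcal P|,\aleph_0\}^+$, so that $\mu<\kappa$.
Recursively choose ordinals $\delta_i<\beta_i<\kappa$ for $i<\mu$, with $\beta_i<\delta_j$ whenever $i<j$,
such that for each $i$ there are infinitely many $\xi$ for which some $(\xi,x)\in\mathcal P$ is alive at $\delta_i$ and dead at $\beta_i$.
Let $\alpha:=\sup_{i<\mu}\beta_i$. As $\kappa$ is regular, $\alpha<\kappa$.

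By \eqref{eq:ascent}, for each $i<\mu$ we may pick $(\xi_i,x_i)\in\mathcal P$ that is alive at $\delta_i$ and dead at $\beta_i$,
and such that $e^{\xi_i}_\alpha$ extends both $e^{\xi_i}_{\delta_i}$ and $e^{\xi_i}_{\beta_i}$.
Since $|\mathcal P|<\mu$, some pair $(\xi,x)$ was picked at two indices $i<j$.
Let $t:=e^\xi_\alpha+x$.
Then $t\restriction\beta_i\notin U^\xi$ and $t\restriction\delta_j\in U^\xi$.
As $\beta_i<\delta_j$, this contradicts the closure of $U^\xi$ under initial segments.
\end{proof}

\begin{claim}\label{c:infinite}
For every $I'\s I$ of size $\aleph_1$, there is an infinite stable selection whose first coordinates lie in $I'$.
\end{claim}
\begin{proof}
For all $\delta<\kappa$ and $\xi\in I'$, choose a finite $x(\delta,\xi)\s\delta$ such that $(\xi,x(\delta,\xi))$ is alive at $\delta$.
We first find $R\s I'$ and $K\s\kappa$, with $|R|^+<\kappa$ and $|K|^+<\kappa$, such that
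\begin{equation}\label{eq:small}
\{\xi\in R\mid x(\delta,\xi)\s K\}\text{ is infinite for cofinally many }\delta<\kappa.
\end{equation}

$\br$ Suppose that $\kappa$ is not the successor of a cardinal of countable cofinality.
Let $R$ be a countably infinite subset of $I'$.
For $\delta\in E^\kappa_{\omega_1}$, the countable set $X_\delta:=\bigcup_{\xi\in R}x(\delta,\xi)$ is bounded in $\delta$.
By Fodor's lemma, there are $\gamma<\kappa$ and a stationary $B\s E^\kappa_{\omega_1}$ such that $X_\delta\s\gamma$ for all $\delta\in B$.
If $\kappa$ is a limit cardinal, let $K:=\gamma$.
Otherwise, $\kappa=\lambda^+$ with $\cf(\lambda)>\omega$.
Write $\gamma$ as an increasing union $\bigcup_{j<\cf(\lambda)}K_j$ of sets of size less than $\lambda$.
For each $\delta\in B$, some $K_j$ includes $X_\delta$. A single $j$ works for cofinally many $\delta$, and we let $K:=K_j$.

$\br$ Suppose that $\kappa=\lambda^+$ with $\cf(\lambda)=\omega$. As $\kappa\ge\aleph_2$, we have $\lambda\ge\aleph_\omega$.
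Let $R:=I'$.
By Fodor's lemma, there are $\gamma<\kappa$ and a stationary $B\s E^\kappa_{\omega_2}$ such that $x(\delta,\xi)\s\gamma$ for all $\delta\in B$ and $\xi\in R$.
Write $\gamma$ as an increasing union $\bigcup_{n<\omega}K_n$ of sets of size less than $\lambda$.
For each $\delta\in B$, there is $n$ such that $x(\delta,\xi)\s K_n$ for uncountably many $\xi\in R$.
A single $n$ works for cofinally many $\delta$, and we let $K:=K_n$.

Now let $\mathcal P:=R\times[K]^{<\omega}$, so that $|\mathcal P|^+<\kappa$.
By \eqref{eq:small}, there is $\delta\ge\delta(\mathcal P)$ for which the selection
$$\{(\xi,x(\delta,\xi))\mid\xi\in R,\ x(\delta,\xi)\s K\}$$
is infinite. It is included in $\mathcal P$ and all of its members are alive at $\delta$.
By \eqref{eq:down} and Claim~\ref{c:count}, it is stable.
\end{proof}

Partition $I$ into $\theta$ many sets of size $\aleph_1$, and apply Claim~\ref{c:infinite} to each of them.
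The union $Y^*$ of the resulting selections is a selection of size $\theta$.
At any given ordinal, each of the $\theta$ many pieces has a member that is alive.

Write $Y^*$ as an increasing union $\bigcup_{j<\theta}\mathcal P_j$ of sets of size less than $\theta$.
Then $|\mathcal P_j|^+\le\theta<\kappa$ for all $j$, and $\delta:=\sup_{j<\theta}\delta(\mathcal P_j)$ is less than $\kappa$.
Let $Y$ be the set of members of $Y^*$ that are alive at $\delta$, so that $|Y|=\theta$.

We check that $Y$ is stable. For ordinals up to $\delta$, this is \eqref{eq:down}.
For $\beta>\delta$, Claim~\ref{c:count} shows that the set of members of $Y$ that are dead at $\beta$ has finite intersection with each $\mathcal P_j$.
Since $\theta$ is regular and uncountable, every countable subset of $Y^*$ is included in some $\mathcal P_j$. So that set is finite.
\end{proof}

We can now prove the Main Theorem.

\begin{thm}\label{thm:main}
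If $\bx(\kappa)$ and $\St(\kappa,\theta)$ hold, then there is a coherent array for which
$$|\{\xi<\kappa\mid T^\xi\text{ is not }\kappa\text{-Souslin}\}|<\theta.$$
\end{thm}
\begin{proof}
Let $\langle C_\alpha\mid\alpha\in\acc(\kappa)\rangle$ witness $\bx(\kappa)$.
By $\St(\kappa,\theta)$, fix a family $\mathcal X$ of at most $\kappa$ many countably infinite sets
such that every subset of $\kappa\times[\kappa]^{<\omega}$ of size $\theta$ includes a member of $\mathcal X$.

An \emph{instruction} is a triple $(\delta,\beta,f)$ such that:
\begin{itemize}
\item $\delta<\beta<\kappa$;
\item $f\in\mathcal X$ is a function from an infinite subset of $\kappa$ to the finite subsets of the interval $[\delta,\beta)$.
\end{itemize}
There are at most $\kappa$ many instructions.
There is at least one, since $\theta\times\{\emptyset\}$ includes a member of $\mathcal X$.
Fix a map $\varphi$ from $\kappa$ onto the set of instructions such that the preimage of each instruction is cofinal in $\kappa$.

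We define the coherent array $\langle e_\alpha\mid\alpha<\kappa\rangle$ by recursion.
Let $e_0:=\emptyset$, and let $e_{\alpha+1}$ extend $e_\alpha$ by the value $0$ on $\kappa\times\{\alpha\}$.

Suppose that $\alpha\in\acc(\kappa)$, and that the array has been defined and is coherent below $\alpha$.
We define a $\s$-increasing sequence $\langle g^\alpha_\gamma\mid\gamma\in C_\alpha\rangle$ of functions $g^\alpha_\gamma:\kappa\times\gamma\rightarrow2$
such that $g^\alpha_\gamma=^*e_\gamma$, and then let $e_\alpha:=\bigcup_{\gamma\in C_\alpha}g^\alpha_\gamma$.

$\br$ For $\gamma=\min(C_\alpha)$, let $g^\alpha_\gamma:=e_\gamma$.

$\br$ Suppose that $(\gamma^-,\gamma)$ is a step of $C_\alpha$ and that $g^\alpha_{\gamma^-}$ has been defined. Put
$$h:=g^\alpha_{\gamma^-}\cup\bigl(e_\gamma\restriction(\kappa\times[\gamma^-,\gamma))\bigr).$$
Since $g^\alpha_{\gamma^-}=^*e_{\gamma^-}=^*e_\gamma\restriction(\kappa\times\gamma^-)$, we have $h=^*e_\gamma$.
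Write $\varphi(\gamma)=(\delta,\beta,f)$, and say that the step is \emph{active} if $\gamma^-\le\delta$ and $\beta\le\gamma$.
\begin{itemize}
\item If the step is not active, let $g^\alpha_\gamma:=h$.
\item If it is active, then $h\restriction(\kappa\times\delta)=^*e_\delta$.
As $\dom(f)$ is infinite, there is a least $\xi\in\dom(f)$ such that $h(\xi,\varepsilon)=e^\xi_\delta(\varepsilon)$ for all $\varepsilon<\delta$.
Let $g^\alpha_\gamma$ agree with $h$, except that
$$g^\alpha_\gamma(\xi,\varepsilon):=(e^\xi_\beta+f(\xi))(\varepsilon)\quad\text{for all }\varepsilon\in[\delta,\beta).$$
Since $h\restriction(\kappa\times\beta)=^*e_\beta$, only finitely many values have changed, so $g^\alpha_\gamma=^*e_\gamma$.
Since $\gamma^-\le\delta$, $g^\alpha_\gamma$ extends $g^\alpha_{\gamma^-}$.
\end{itemize}

$\br$ For $\gamma\in\acc(C_\alpha)$, let $g^\alpha_\gamma:=\bigcup\{g^\alpha_{\gamma'}\mid\gamma'\in C_\alpha\cap\gamma\}$.
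The definition of $g^\alpha_{\gamma'}$ depends on $\alpha$ only through $C_\alpha\cap(\gamma'+1)$.
As $C_\gamma=C_\alpha\cap\gamma$, it follows that $g^\alpha_{\gamma'}=g^\gamma_{\gamma'}$ for all $\gamma'\in C_\gamma$.
Hence $g^\alpha_\gamma=e_\gamma$.

This completes the definition of $e_\alpha$.
We have $e_\alpha\restriction(\kappa\times\gamma)=^*e_\gamma$ for all $\gamma\in C_\alpha$, and therefore for all $\gamma<\alpha$.
So the array is coherent. The construction also ensures the following.

\begin{claim}\label{c:active}
Suppose that $(\gamma^-,\gamma)$ is an active step of $C_\alpha$, and that $\varphi(\gamma)=(\delta,\beta,f)$.
Then there is $\xi\in\dom(f)$ such that $e^\xi_\alpha$ agrees with $e^\xi_\delta$ on $\delta$, and with $e^\xi_\beta+f(\xi)$ on $[\delta,\beta)$.\qed
\end{claim}

Towards a contradiction, suppose that there is $I\in[\kappa]^\theta$ such that $T^\xi$ is not $\kappa$-Souslin for any $\xi\in I$.
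For each $\xi\in I$, fix a maximal antichain $A^\xi\s T^\xi$ of size $\kappa$, and let
$$U^\xi:=\{t\in T^\xi\mid\text{there is no }a\in A^\xi\text{ with }a\s t\}.$$
Then $U^\xi$ is closed under initial segments.
It meets every level, because $A^\xi$ has elements of arbitrarily large height, and their proper initial segments lie in $U^\xi$.
By maximality, every node of $U^\xi$ is properly extended by an element of $A^\xi$.

Let $J$ and $\langle x_\xi\mid\xi\in J\rangle$ be given by Lemma~\ref{lem:root}.
Replacing $A^\xi$ and $U^\xi$ by their images under the automorphism $t\mapsto t+x_\xi$, we may assume that $x_\xi=\emptyset$ for all $\xi\in J$. That is,
\begin{equation}\label{eq:finite}
\text{for every }\alpha<\kappa,\text{ the set }\{\xi\in J\mid e^\xi_\alpha\notin U^\xi\}\text{ is finite.}
\end{equation}

\begin{claim}\label{c:instruction}
For every $\delta<\kappa$, there is an instruction $(\delta,\beta,f)$ such that $\dom(f)\s J$ and, for every $\xi\in\dom(f)$:
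\begin{enumerate}
\item $e^\xi_\delta\in U^\xi$;
\item the function on $\beta$ that agrees with $e^\xi_\delta$ on $\delta$, and with $e^\xi_\beta+f(\xi)$ on $[\delta,\beta)$, is not in $U^\xi$.
\end{enumerate}
\end{claim}
\begin{proof}
By \eqref{eq:finite}, the set $J_\delta:=\{\xi\in J\mid e^\xi_\delta\in U^\xi\}$ has size $\theta$.
For each $\xi\in J_\delta$, pick $a_\xi\in A^\xi$ properly extending $e^\xi_\delta$.
As $\theta<\kappa$, there is $\beta<\kappa$ above $\dom(a_\xi)$ for all $\xi\in J_\delta$.
Define a function $F$ on $J_\delta$ by
$$F(\xi):=\{\varepsilon\in[\delta,\dom(a_\xi))\mid a_\xi(\varepsilon)\neq e^\xi_\beta(\varepsilon)\}.$$
Each $F(\xi)$ is finite, so $F$ is a subset of $\kappa\times[\kappa]^{<\omega}$ of size $\theta$.
Pick $f\in\mathcal X$ with $f\s F$.
Then $(\delta,\beta,f)$ is an instruction, and Clause~(1) holds.
The function described in Clause~(2) extends $a_\xi$, so it is not in $U^\xi$.
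\end{proof}

By recursion on $i<\kappa$, choose:
\begin{itemize}
\item $\delta_i<\kappa$ that is greater than $\gamma_j$ for all $j<i$;
\item an instruction $(\delta_i,\beta_i,f_i)$ as in Claim~\ref{c:instruction};
\item $\gamma_i\in[\beta_i,\kappa)$ such that $\varphi(\gamma_i)=(\delta_i,\beta_i,f_i)$.
\end{itemize}
The set $A:=\{\gamma_i\mid i<\kappa\}$ is cofinal in $\kappa$.
Fix $\alpha\in\acc(\kappa)$ such that infinitely many steps of $C_\alpha$ belong to $A\times A$,
and let $N$ be the infinite set of those $i<\kappa$ for which $\gamma_i$ is the top of such a step.

Let $i\in N$. The step in question is $(\gamma_j,\gamma_i)$ for some $j<i$.
It is active, since $\gamma_j<\delta_i<\beta_i\le\gamma_i$.
By Claims \ref{c:active} and~\ref{c:instruction}, there is $\xi_i\in J$ such that
$$e^{\xi_i}_\alpha\restriction\delta_i\in U^{\xi_i}\quad\text{and}\quad e^{\xi_i}_\alpha\restriction\beta_i\notin U^{\xi_i}.$$
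In particular, $e^{\xi_i}_\alpha\notin U^{\xi_i}$.
If $i<i'$ are both in $N$, then $\beta_i<\delta_{i'}$.
As each $U^\xi$ is closed under initial segments, it follows that $\xi_i\neq\xi_{i'}$.
Thus $e^\xi_\alpha\notin U^\xi$ for infinitely many $\xi\in J$, contradicting \eqref{eq:finite}.
\end{proof}

It is worth comparing this with the microscopic approach of \cite{BR17}.
There, at a step with top $\gamma$, one consults a prediction of the antichain's entire part below level $\gamma$,
because the node that has to be extended is not known in advance.
Here it is known in advance in all but finitely many of the trees, where it is $e^\xi_\delta$.
We cannot tell beforehand which trees are the exceptions, and so an instruction offers infinitely many trees to choose from.
This is the only use of $\St(\kappa,\theta)$.
The assumption $\kappa\ge\aleph_2$ is essential to Lemma~\ref{lem:root}, and the method says nothing about $\aleph_1$.

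Several of the ingredients have precedents.
The idea of building many trees and showing indirectly that one of them is Souslin goes back to the super-Souslin trees of Shelah and Stanley \cite{SS82}.
Property \eqref{eq:ascent} says that the rows form an ascent path (see \cite{Dev83}),
and the counting in Claim~\ref{c:count} is akin to the arguments showing that trees with narrow ascent paths are not special \cite{SS88}.
Building functions that cohere modulo finite along a square sequence is standard (see \cite{Vel86,Tod07}).
Replacing diamond by information coded in the points of the $C$-sequence is an idea of \cite{BR21}.

\section{The side condition}\label{sec:st}

\begin{lemma}\label{lem:st}
Suppose that $\kappa\ge\aleph_2$ is regular.
Each of the following implies that $\St(\kappa,\theta)$ holds for some regular uncountable $\theta<\kappa$:
\begin{enumerate}
\item $\kappa^{\aleph_0}=\kappa$;
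\item $\kappa>\beth_\omega$;
\item $\kappa<\aleph_\omega$ and $\clubsuit(\omega_1)$ holds.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $\theta:=\aleph_1$ and $\mathcal X:=[\kappa]^{\aleph_0}$.

(2) By Fact~\ref{fact:rgch}, there are a regular uncountable $\theta<\beth_\omega$ and a family $\mathcal F$ of at most $\kappa$ many sets
such that every $X\in[\kappa]^\theta$ is the union of fewer than $\theta$ members of $\mathcal F$.
Since $\theta$ is uncountable, one of these members is infinite.
Let $\mathcal X$ consist of one countably infinite subset of each infinite member of $\mathcal F$.

(3) Take $\theta:=\aleph_1$.
By induction on $n\ge1$, there is a family of at most $\aleph_n$ many sets of size $\aleph_1$
such that every subset of $\omega_n$ of size $\aleph_1$ is included in one of them;
for $n\ge 2$, use the fact that such a subset is bounded in $\omega_n$.
Fix such a family for $\kappa$.
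By $\clubsuit(\omega_1)$, each member $W$ of the family carries a collection of $\aleph_1$ many countably infinite sets
such that every uncountable subset of $W$ includes one of them.
Let $\mathcal X$ be the union of these collections.
\end{proof}

\begin{Q}
Does $\bx(\kappa)$ alone imply the existence of a $\kappa$-Souslin tree for every regular $\kappa\ge\aleph_2$?
\end{Q}

\section{Instances of the principle}\label{sec:instances}

\begin{lemma}\label{lem:instances}
Suppose that $\kappa$ is regular and uncountable. Each of the following implies $\bx(\kappa)$:
\begin{enumerate}
\item $\boxtimes(\kappa)$;
\item $\p^-(\kappa,2,{\sq},1,\{\kappa\},2,2)$;
\item $\square(E)+\clubsuit(E)$ for some stationary $E\s E^\kappa_\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) and (2), take a witnessing sequence and a cofinal $A\s\kappa$.
There is $\alpha\in\acc(\kappa)$ such that $\suc_2(C_\alpha\setminus\beta)\s A$ for cofinally many $\beta<\alpha$.
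For each such $\beta$, the second and third elements of $C_\alpha\setminus\beta$ form a step of $C_\alpha$ that belongs to $A\times A$.

For (3), let $\langle C_\alpha\mid\alpha\in\acc(\kappa)\rangle$ witness $\square(E)$, and let $\langle X_\alpha\mid\alpha\in E\rangle$ witness $\clubsuit(E)$.
For each $\alpha\in E$, replace $C_\alpha$ by $X_\alpha$.
The new sequence is coherent, because $\acc(X_\alpha)=\emptyset$ and no element of $E$ is an accumulation point of any of the original clubs.
Given a cofinal $A\s\kappa$, there is $\alpha\in E$ with $X_\alpha\s A$, and then every step of $X_\alpha$ belongs to $A\times A$.
\end{proof}

The next proof adapts an argument of Shelah \cite{She80}, who derived from diamond a $\clubsuit$-sequence on $\omega_2$ that survives countably closed forcing.
Here the guessing has to be done coherently, so each step reconstructs the relevant history from the steps below it.

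\begin{thm}\label{thm:indestructible}
Suppose that $\kappa$ is regular and uncountable, and that $\boxtimes^-(\kappa)+\diamondsuit(\kappa)$ holds.
Then there is a sequence that witnesses $\bx(\kappa)$, both in $V$ and in every $\sigma$-closed forcing extension.
\end{thm}
\begin{proof}
Let $\langle C_\alpha\mid\alpha\in\acc(\kappa)\rangle$ witness $\boxtimes^-(\kappa)$.
By $\diamondsuit(\kappa)$ and the usual coding, fix functions $S_\gamma:{}^{<\omega}\gamma\rightarrow[\gamma]^2$ for $\gamma\in\acc(\kappa)$
such that, for every $S:{}^{<\omega}\kappa\rightarrow[\kappa]^2$, the set
$$G(S):=\{\gamma\in\acc(\kappa)\mid S_\gamma\s S\}$$
is stationary.

Let $\alpha\in\acc(\kappa)$. We obtain $D_\alpha$ from $C_\alpha$ by inserting at most two points inside each step.
Let $(\gamma^-,\gamma)$ be a step of $C_\alpha$ with $\gamma\in\acc(\kappa)$, and put
$$H^\alpha_\gamma:=\{\gamma'\in\acc(\kappa)\cap(\gamma+1)\mid\gamma'\text{ is the top of a step of }C_\alpha\text{ and }S_{\gamma'}\s S_\gamma\}.$$
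Suppose that $H^\alpha_\gamma$ is finite, with increasing enumeration $\gamma_0<\dots<\gamma_n=\gamma$.
Let $s:=\langle\gamma_0^-,\dots,\gamma_n^-\rangle$, where $\gamma_k^-$ is the predecessor of $\gamma_k$ in $C_\alpha$.
If both elements of $S_\gamma(s)$ are above $\gamma^-$, insert them. In all other cases, insert nothing.

Then $D_\alpha$ is a club in $\alpha$ and $\acc(D_\alpha)=\acc(C_\alpha)$.
What is inserted inside a step with top $\gamma$ depends only on $C_\alpha\cap(\gamma+1)$.
Hence $\langle D_\alpha\mid\alpha\in\acc(\kappa)\rangle$ is a coherent $C$-sequence.
Each inserted pair is a step of $D_\alpha$.

Now let $\mathbb P$ be a $\sigma$-closed notion of forcing, possibly trivial, and suppose that $p$ forces $\dot A$ to be a cofinal subset of $\kappa$.
By recursion on the length of $s\in{}^{<\omega}\kappa$, choose $p_s\in\mathbb P$ and $S(s)\in[\kappa]^2$ as follows.
Let $p_\emptyset:=p$ and $S(\emptyset):=\{0,1\}$.
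Given $p_s$ and $\varepsilon<\kappa$, write $s':=s{}^\smallfrown\langle\varepsilon\rangle$,
and choose $p_{s'}\le p_s$ and $S(s')$ such that $\min(S(s'))>\varepsilon$ and $p_{s'}\Vdash S(s')\s\dot A$.

By $\boxtimes^-(\kappa)$, there is $\alpha\in\acc(\kappa)$ such that $\nacc(C_\alpha)\cap G(S)$ is cofinal in $\alpha$.
Let $\langle\gamma_n\mid n<\omega\rangle$ enumerate, in increasing order, the first $\omega$ elements of $G(S)$ that are tops of steps of $C_\alpha$.
Put $s_n:=\langle\gamma^-_0,\dots,\gamma^-_n\rangle$.

Let $n<\omega$. Since $S_{\gamma_n}=S\restriction{}^{<\omega}\gamma_n$,
a nonzero limit ordinal $\gamma'\le\gamma_n$ satisfies $S_{\gamma'}\s S_{\gamma_n}$ if and only if $\gamma'\in G(S)$.
Therefore $H^\alpha_{\gamma_n}=\{\gamma_0,\dots,\gamma_n\}$.
Both elements of $S_{\gamma_n}(s_n)=S(s_n)$ lie strictly between $\gamma_n^-$ and $\gamma_n$, so they were inserted, and they form a step of $D_\alpha$.

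Finally, $\langle p_{s_n}\mid n<\omega\rangle$ is a decreasing sequence of conditions below $p$.
Any lower bound for it forces that infinitely many steps of $D_\alpha$ belong to $\dot A\times\dot A$.
\end{proof}

\section{Appendix: Combinatorial principles}\label{sec:appendix}
In this section, $\kappa$ is a regular uncountable cardinal and $E\s\acc(\kappa)$ is stationary.

\begin{definition}[Jensen, \cite{Jen72}]
$\diamondsuit(E)$ holds if there is $\langle Z_\alpha\mid\alpha\in E\rangle$ such that $\{\alpha\in E\mid Z\cap\alpha=Z_\alpha\}$ is stationary for every $Z\s\kappa$.
We write $\diamondsuit(\kappa)$ for $\diamondsuit(\acc(\kappa))$.

$\square(E)$ holds if there is a coherent $C$-sequence over $\kappa$ such that $\acc(C_\alpha)\cap E=\emptyset$ for all $\alpha\in\acc(\kappa)$.
\end{definition}

\begin{definition}[Todorcevic, see \cite{Tod07}]
For a regular uncountable cardinal $\kappa$, $\square(\kappa)$ holds if there is a coherent $C$-sequence over $\kappa$
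for which no club $C\s\kappa$ satisfies $C_\alpha=C\cap\alpha$ for all $\alpha\in\acc(C)$.
\end{definition}

\begin{definition}[Ostaszewski, \cite{Ost76}]
For $E\s E^\kappa_\omega$, $\clubsuit(E)$ holds if there is $\langle X_\alpha\mid\alpha\in E\rangle$ such that
each $X_\alpha$ is a cofinal subset of $\alpha$ of order-type $\omega$, and every cofinal subset of $\kappa$ includes some $X_\alpha$.
We write $\clubsuit(\omega_1)$ for $\clubsuit(E^{\omega_1}_\omega)$.
\end{definition}

For a set of ordinals $D$ and an ordinal $\sigma$, let $\suc_\sigma(D)$ be the set of those $\gamma\in D$
for which $D\cap\gamma$ has order-type $j+1$ for some $j<\sigma$.

\begin{definition}[Brodsky--Rinot, \cite{BR17}]
Each of the following principles says that there is a coherent $C$-sequence over $\kappa$ with the stated property.
\begin{itemize}
\item $\boxtimes^-(\kappa)$: for every cofinal $A\s\kappa$, there are stationarily many $\alpha$ with $\sup(\nacc(C_\alpha)\cap A)=\alpha$.
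\item $\p^-(\kappa,2,{\sq},1,\{\kappa\},2,2)$: for every cofinal $A\s\kappa$, there are stationarily many $\alpha$ with
$\sup\{\beta\in C_\alpha\mid\suc_2(C_\alpha\setminus\beta)\s A\}=\alpha$.
\item $\boxtimes(\kappa)$: for every sequence $\langle A_i\mid i<\kappa\rangle$ of cofinal subsets of $\kappa$, there are stationarily many $\alpha$ such that
$\sup\{\beta<\alpha\mid\suc_\omega(C_\alpha\setminus\beta)\s A_i\}=\alpha$ for all $i<\alpha$.
\end{itemize}
\end{definition}

The following is Shelah's revised $\mathsf{GCH}$ theorem. It was used earlier in the construction of Souslin trees in \cite{Rin17}.

\begin{fact}[Shelah, \cite{She00}]\label{fact:rgch}
Let $\lambda\ge\beth_\omega$ be a cardinal.
For every sufficiently large regular $\theta<\beth_\omega$, there is a family $\mathcal F\s[\lambda]^{\le\theta}$ of size $\lambda$
such that every subset of $\lambda$ of size $\theta$ is the union of fewer than $\theta$ members of $\mathcal F$.
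\end{fact}

\end{document}
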